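\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\begin{document}

\title{Complete Bose-Einstein Condensation Above a Helium Film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The condensate fraction at a height $z$ above a Bose film of infinite area is studied in the exact ground state, for a pair potential with a repulsive core and a van der Waals tail. The chemical potential is taken below a threshold fixed by the energies of free clusters; the known cluster energies of $^4$He place this threshold at saturation. It is proved that if the film has a condensate at any height, the condensate fraction tends to exactly one as $z\to\infty$, with all zero-point ripplons included. It is also proved that the film has a condensate if and only if its density tail is a pure exponential with the decay constant set by the chemical potential. Finally, a hydrodynamic calculation gives a remaining depletion proportional to $1/z$.
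\end{abstract}

\maketitle

\section{Introduction}

Whether the dilute outer part of a $^4$He surface is fully Bose condensed has long been disputed. Variational calculations on droplets \cite{lewart} gave a condensate fraction rising from about 0.1 to 1. Griffin and Stringari \cite{griffin} argued that this is general. They factorized a correlation function to obtain a Hartree equation for the order parameter, but did not bound the density outside the condensate. Galli and Reatto \cite{galli}, using a shadow wave function with zero-point ripplons, found instead a maximum of 0.5 followed by a fall toward zero. The path integral simulations of Draeger and Ceperley \cite{draeger} at 0.77~K gave a maximum of 0.93(3) and then a decrease, which they attributed to ripplons. Diffusion Monte Carlo at $T=0$ later gave values close to 1, but its authors noted that ripplons were absent from the calculation \cite{marin}. In a finite system the tail is dominated by the overlap with the ground state having one particle fewer \cite{katriel,timofeyuk}. That argument needs an energy gap, and the surface modes close the gap when the area becomes infinite.

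To remove the dependence on both trial functions and cell size, we derive bounds on the exact ground state that are uniform in the area. They settle the question for undersaturated films at $T=0$: either there is no condensate at any height, or the condensate fraction tends to one above the film. No weak coupling, low density or excitation gap is assumed. We then calculate the rate of approach from quantum hydrodynamics. That last step is a physical derivation and is not part of the theorem.

\section{Model Details}

We set $\hbar^2/2m=1$ and write $x=(r,z)$, with $r$ in a periodic square of side $L$ and $z\in\mathbb R$. The Hamiltonian is
\begin{equation}
H=\sum_j\bigl[-\Delta_j+U(z_j)\bigr]+\sum_{i<j}v_L(x_i-x_j),
\end{equation}
where the subscript $L$ denotes a sum over periodic images. The holding potential $U$ is bounded, with $|U(z)|\le C(1+z)^{-2}$ for $z\ge0$. This allows a substrate on one side or a two-sided slab.

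The pair potential is radial and obeys $|v(x)|\le Cd(x)$, where $d(x)=(1+|x|)^{-6}$, as the Aziz potential \cite{aziz} does. We make the usual assumption for a strongly repulsive core, superstability \cite{ruelle}: for some $\alpha>0$ and any $n$ atoms in $\mathbb R^3$,
\begin{equation}
\sum_{i<j}v(x_i-x_j)\ge\alpha\int\cN(y)^2\,dy-Cn .
\label{super}
\end{equation}
Here $\cN(y)$ counts the atoms within unit distance of $y$.

A film is a ground state $\Omega$ of $H-\mu\hat N$ in Fock space, with a definite number $N$ of atoms. Its wave function is positive and invariant under lateral translations. We subtract the ground state energy and call the resulting operator $K$, so that $K\ge0$ and $K\Omega=0$.

Let $E_n\le 0$ be the ground state energy of $n$ atoms in free space. Our condition on the chemical potential is
\begin{equation}
\mu<\mu_*\equiv\inf_{n\ge1}\frac{E_{n+1}}{n},
\label{hyp}
\end{equation}
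and we put $\kappa=\sqrt{-\mu}>0$. The condition says that a single atom is the cheapest object to evaporate.

The saturation value is $\mu_0=\lim E_n/n=\inf E_n/n$, so $2\mu_0\le\mu_*\le\mu_0$ always holds. We have $\mu_*=\mu_0$ exactly when the excess energy $E_n-n\mu_0$ of every cluster is at least $|\mu_0|$. For $^4$He, $|\mu_0|\approx7.2$~K, while the computed excess is about 14~K for the dimer and grows as $n^{2/3}$ \cite{clusters}. Given these numerical energies, Eq.~(\ref{hyp}) covers every undersaturated helium film, however thick.

Below, $L$ is large and $\mu$ is fixed. Constants $C$ never depend on $L$ or $N$, and $t_+=\max(t,0)$.

\section{The Interaction Above the Film}

We first show that an atom far above the film interacts only weakly with the others. This is not automatic, since it could draw a cluster out of the film. Place a tagged atom at $x$, in the presence of at most $N$ others, and define
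\[
W(x)=\sum_jv_L(x_j-x),\qquad D(x)=\sum_jd_L(x_j-x).
\]

\begin{lemma}
There are constants $\eta>0$ and $C_w$ such that, with $w(z)=C_w(1+z_+)^{-2}$,
\begin{align}
D(x)&\le C\,[K+w(z)],\label{Dbound}\\
-\Delta_x+U(z)+K+W(x)&\ge\eta\,(-\Delta_x+K)-w(z).\label{form}
\end{align}
\end{lemma}

\begin{proof}
Consider
\[
K'=-\lambda\Delta_x+K+\sum_jg_L(x_j-x)
\]
in two cases. In the first, $\lambda=0$, $g=-\eta d$, and $x$ is fixed at height $Z$. In the second, $\lambda=1$, $g=v/(1-\eta)$, and $x$ is confined to heights $z\ge Z$, with $Z=-\infty$ allowed. We show that the infimum $E'$ of $K'$, over states with at most $N$ untagged atoms, satisfies
\begin{equation}
E'\ge-C(1+Z_+)^{-2}.
\label{goal}
\end{equation}
We may assume $E'<0$.

\emph{Clusters in free space.} Let $\tilde H_n$ be the analog of $K'$ for $n$ untagged atoms in $\mathbb R^3$, with $U=0$ and no energy subtracted. Since $E_n\ge E_{n+1}$, Eq.~(\ref{hyp}) gives $\tilde H_n\ge(\mu_*-\mu-C\eta)n$ in both cases. Equation~(\ref{super}) gives $\tilde H_n\ge\alpha\int\cN^2-Cn$. We fix $\eta$ small and take a convex combination of the two bounds:
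\begin{equation}
\tilde H_n\ge2c\Bigl(n+\int\cN^2\Bigr),\qquad c>0 .
\label{vac}
\end{equation}
The same bound holds without the tagged atom.

\emph{Removing the atoms in a ball.} Take a normalized state $\psi$ of definite atom number with $\langle K'\rangle<E'+\varepsilon$. Let $s(y)=\langle\cN(x+y)^2\rangle$, extended periodically to $y\in\mathbb R^3$. It is measured from the position of the tagged atom.

For $R\ge3$, consider the ball of radius $R$ about $x+y_0$. Choose smooth functions with $\chi_1^2+\chi_2^2=1$ and gradients bounded independently of $R$, such that $\chi_1=1$ in the ball and $\chi_1=0$ beyond radius $R+1$. For each subset $I$ of the untagged atoms put
\[
\psi_I=\prod_{j\in I}\chi_1(x_j)\prod_{j\notin I}\chi_2(x_j)\,\psi .
\]
The IMS localization formula \cite{cycon} gives
\begin{equation}
\langle K'\rangle=\sum_I\langle\psi_I,K'\psi_I\rangle-(1+\lambda)\Bigl\langle\sum_j\bigl(|\nabla\chi_1|^2+|\nabla\chi_2|^2\bigr)(x_j)\Bigr\rangle .
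\label{ims}
\end{equation}
The term in $\lambda$ arises because the ball moves with $x$. Its cross terms between different atoms vanish, since $\chi_1\nabla\chi_1+\chi_2\nabla\chi_2=0$.

Call the atoms in $I$ inner and the rest outer. The tagged atom counts as inner if it lies in the ball, and as outer otherwise. On $\psi_I$, write $K'$ as $K_{\rm in}+K_{\rm out}$ plus the interaction between the two groups, keeping the subtracted constant in $K_{\rm out}$. Then $K_{\rm out}$ is either $K$ or $K'$, so $K_{\rm out}\ge E'$.

The inner atoms lie within $2R+2$ of each other. Hence Eq.~(\ref{vac}) applies to $K_{\rm in}$, after separating the center of mass if a mobile tagged atom is among them. Let $\cN_I$ count the atoms of $I$. Periodic images change the energy by at most $CL^{-6}|I|^2$, which is below $\frac c2\int\cN_I^2$ for large $L$.

Choose $z_U\ge0$ with $U\ge-c$ above $z_U$. If $Z+y_{0z}>z_U+R+1$, the holding potential is absorbed by the term $2cn$ in Eq.~(\ref{vac}). Otherwise it contributes at least $-\frac c2\int\cN_I^2-CR^3$. Within radius $R-1$ of the center, $\cN_I=\cN$ on the support of $\psi_I$.

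It remains to bound the interaction between the groups. Pairs of untagged atoms contribute at most
\[
C\int_{|y-y_0|<R+2}dy\int_{|y'-y_0|>R-1}dy'\;d(y-y')\,[s(y)+s(y')].
\]
Integrating over the variable that does not appear in $s$ bounds this by $C\int J(u)s(y_0+u)\,du$, where
\[
J(u)=\begin{cases}\bigl(1+\bigl||u|-R\bigr|\bigr)^{-3},&|u|\le2R,\\ R^3|u|^{-6},&|u|>2R.\end{cases}
\]
The last term of Eq.~(\ref{ims}) obeys the same bound, because $\cN\le\cN^2$. So does the interaction of the tagged atom with the other group, which lies on the opposite side of the sphere up to a layer of unit width. Combining these estimates with $\langle K'\rangle<E'+\varepsilon$ gives
\begin{equation}
c\int_{|y-y_0|<R-1}s\;\le\;\varepsilon+CR^3\,\mathbf 1(Z+y_{0z}\le z_U+R+1)+C\int J(u)s(y_0+u)\,du,
\label{local}
\end{equation}
with $C$ independent of $R$.

\emph{Volume against surface.} Let $S(y)$ be the integral of $s$ over the ball of radius $R/3$ about $y$. Averaging Eq.~(\ref{local}) over $y_0$ in that ball gives
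\[
cS(y)\le\varepsilon+CR^3\,\mathbf 1(Z+y_z\le z_U+2R)+CR^{-3}\int J(u)S(y+u)\,du .
\]
Introduce the weight
\[
Q(y)=\bigl[1+R^{-1}\min\{Z_+,(Z+y_z)_+\}\bigr]^2 .
\]
It satisfies $Q(y)\le Q(0)$ and $Q(y)\le Q(y+u)(1+|u|/R)^2$. Also, $\int J(u)(1+|u|/R)^2du\le CR^2$. The number $X=\sup QS$ is finite because $s\le N^2$, and it obeys
\[
cX\le\varepsilon Q(0)+C_R+CX/R .
\]
We now fix $R$ so large that $C/R<c/2$. Then $X\le C+C\varepsilon Q(0)$, and
\[
\langle D(x)\rangle\le C\int d(y)S(y)\,dy\le\frac{CX}{Q(0)}\int d(y)(1+|y|)^2dy\le\frac C{(1+Z_+)^2}+C\varepsilon .
\]
Since $K\ge0$, we have $E'+\varepsilon>-C\langle D(x)\rangle$. Letting $\varepsilon\to0$ proves Eq.~(\ref{goal}).

The first case of Eq.~(\ref{goal}) is Eq.~(\ref{Dbound}). In the second case, localize the tagged atom to the regions $z\le2$ and $2^{j-1}\le z\le2^{j+1}$, $j\ge1$. The IMS error is at most $C(1+z_+)^{-2}$. Multiplying by $1-\eta$ and absorbing $U$ into $w$ gives Eq.~(\ref{form}).
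\end{proof}

Taking the expectation of Eq.~(\ref{Dbound}) in $\Omega$ shows that the density $\rho_L(z)$ satisfies
\begin{equation}
d_L*\rho_L\le C,\qquad\int_z^{z+1}\rho_L\le C .
\label{dens}
\end{equation}

\section{The Removal Amplitude}

Let $a(x)$ be the field operator. We regard $\Phi(z)=a(\cdot,z)\Omega$ as a function of the lateral position $r$ of the removed atom and of the other $N-1$ positions. Its norm is taken with the measure $d^2r/L^2$, so that $\|\Phi(z)\|^2=\rho_L(z)$. Amplitudes of this kind have been used for the density tail at metal surfaces \cite{almbladh}. With $p=-i\nabla_r$, the Schr\"odinger equation is exactly
\begin{equation}
\Phi''=[G^2+V(z)]\Phi,\qquad G=\sqrt{\kappa^2+A},\quad A=K+p^2,\quad V=U+W .
\label{ode}
\end{equation}
The operators $K$ and $p$ commute. Equation~(\ref{Dbound}) gives
\begin{equation}
|V(z)|\le C\,[A+w(z)].
\label{Vbound}
\end{equation}

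\begin{lemma}
For each bounded interval $B$,
\begin{equation}
\sup_{z\in B}\langle\Phi,G\Phi\rangle+\int_B\|\Phi'\|^2dz\le C_B .
\label{trace}
\end{equation}
There is also a height $z_*$, independent of $L$, such that
\begin{equation}
\int_{z_*}^\infty e_L(z)\,dz\le C,\qquad e_L(z)\equiv e^{2\kappa z}\langle\Phi,(A+w)\Phi\rangle .
\label{energy}
\end{equation}
\end{lemma}

\begin{proof}
We use Agmon's method \cite{agmon}. For a bounded real Lipschitz function $\varphi(z)$, pair Eq.~(\ref{ode}) with $\varphi^2\Phi$, integrate by parts, and apply Eq.~(\ref{form}) to $\varphi\Phi$:
\begin{equation}
\eta\int\bigl[\|(\varphi\Phi)'\|^2+\varphi^2\langle\Phi,A\Phi\rangle\bigr]dz\le\int(\varphi'^2-\kappa^2\varphi^2+w\varphi^2)\rho_L\,dz .
\label{agmon}
\end{equation}
For $\varphi$ of compact support, Eq.~(\ref{dens}) bounds the right side. Equation~(\ref{trace}) then follows from $\bigl|\partial_z\langle F,GF\rangle\bigr|\le\|F'\|^2+\|GF\|^2$ with $F=\varphi\Phi$.

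Next put $b=4C_w/\kappa$ and choose $z_*\ge1$ with $b(1+z_*)^{-2}\le\kappa/2$. For $z_2>z_*$ take
\[
\varphi(z)=\exp\Bigl[\kappa z+\frac b{1+z}-\kappa(z-z_2)_+\Bigr]\qquad(z\ge z_*),
\]
and let $\varphi$ fall linearly to zero on $[z_*-1,z_*]$. Above $z_*$ we have $\varphi'=(\kappa-\beta)\varphi$, with $b(1+z)^{-2}\le\beta\le3\kappa/2$. Therefore
\[
\varphi'^2-\kappa^2\varphi^2=(\beta^2-2\kappa\beta)\varphi^2\le-\tfrac12\kappa\beta\varphi^2\le-2w\varphi^2 .
\]
Equation~(\ref{agmon}) now gives $\int_{z_*}^\infty\varphi^2\langle\Phi,(\eta A+w)\Phi\rangle\,dz\le C$. Letting $z_2\to\infty$ proves Eq.~(\ref{energy}).
\end{proof}

At fixed $L$, $V$ is bounded and $\Phi$ is square integrable. Above any height $z_1$, Eq.~(\ref{ode}) can therefore be written as
\begin{align}
\Phi(z)&=e^{-(z-z_1)G}\Phi(z_1)-\int_{z_1}^\infty\cG(z,t)V(t)\Phi(t)\,dt,\label{duhamel}\\
\cG(z,t)&=\frac{e^{-|z-t|G}-e^{-(z+t-2z_1)G}}{2G}.\nonumber
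\end{align}
The first term damps every component that leaves the film excited. The next lemma controls the second term without a gap.

\begin{lemma}
Let $\tilde V$ be $V$ or its positive part $V_+$. For any $F(t)$ and $z>z_1$,
\begin{equation}
e^{2\kappa z}\Bigl\|\int_{z_1}^\infty\cG(z,t)\tilde V(t)F(t)\,dt\Bigr\|^2\le C\int_{z_1}^\infty e^{-2\kappa(t-z)_+}e^{2\kappa t}\langle F,(A+w)F\rangle\,dt .
\label{green}
\end{equation}
The constant is uniform for $z_1$ bounded below.
\end{lemma}

\begin{proof}
For a unit vector $\xi$, Eq.~(\ref{Vbound}) gives
\[
|\langle\cG\xi,\tilde VF\rangle|\le C\langle\cG\xi,(A+w)\cG\xi\rangle^{1/2}\langle F,(A+w)F\rangle^{1/2}.
\]
Write $e^{\kappa z}=e^{\kappa(z-t)_+}\,e^{-\kappa(t-z)_+}e^{\kappa t}$ and apply the Schwarz inequality in $t$. One factor is the right side of Eq.~(\ref{green}). Since $0\le\cG\le e^{-|z-t|G}/2G$, the other is at most the supremum over numbers $G>\kappa$ of
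\[
\int_{z_1}^\infty e^{2\kappa(z-t)_+-2G|z-t|}\,\frac{G^2-\kappa^2+w(t)}{4G^2}\,dt\le\frac1{4G^2}\Bigl[\frac{G+\kappa}2+\frac G2+\int_{z_1}^\infty w\Bigr].
\]
This is bounded.
\end{proof}

\section{The Bose-Einstein Condensate Fraction}

The one-body density matrix at height $z$ is
\[
\gamma_L(r;z)=\langle a^\dagger(0,z)a(r,z)\rangle=\langle\Phi(z),e^{ir\cdot p}\Phi(z)\rangle .
\]
Since $|p|\le G$, Eq.~(\ref{trace}) makes these functions locally bounded and equicontinuous in $(r,z)$. Every sequence $L\to\infty$ thus has a subsequence on which $\gamma_L$ converges locally uniformly. Fix any such limit $\gamma$. By L\'evy's continuity theorem, the lateral momentum distributions converge weakly to a measure $\nu_z$ with $\gamma(r;z)=\int e^{ik\cdot r}d\nu_z(k)$. We define
\begin{equation}
\rho(z)=\gamma(0;z),\qquad\rho_c(z)=\nu_z(\{0\}),\qquad n_0(z)=\rho_c(z)/\rho(z).
\end{equation}
The condensate density $\rho_c$ is the average of $\gamma$ over a large disc. It equals the large-$r$ plateau, which is the quantity estimated in Refs.~\cite{draeger,marin}.

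\begin{theorem}
Under the assumptions of Sec.~II there is a finite $\Gamma\ge0$ such that
\begin{equation}
\lim_{z\to\infty}e^{2\kappa z}\rho(z)=\lim_{z\to\infty}e^{2\kappa z}\rho_c(z)=\Gamma .
\label{main}
\end{equation}
Moreover, $\Gamma>0$ if and only if $\rho_c(z_0)>0$ at some height $z_0$. In that case
\[
\lim_{z\to\infty}n_0(z)=1 .
\]
\end{theorem}

\begin{proof}
\emph{The part outside the condensate decays faster.} By Eq.~(\ref{energy}), the measures $e_L(t)\,dt$ on $[z_*,\infty)$ converge vaguely to a finite measure along a further subsequence. Let $\zeta(z_1)$ be its mass on $[z_1,\infty)$, so that $\zeta(z_1)\to0$ as $z_1\to\infty$. For fixed $z>z_1\ge z_*$,
\[
\limsup_{L\to\infty}\int_{z_1}^\infty e^{-2\kappa(t-z)_+}e_L(t)\,dt\le\zeta(z_1).
\]
Apply a continuous function $f(p)$, with $0\le f\le1$, to Eq.~(\ref{duhamel}). Use $G\ge\sqrt{\kappa^2+p^2}$ and Eq.~(\ref{green}), and let $L\to\infty$:
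\begin{equation}
e^{\kappa z}\Bigl[\int f^2d\nu_z\Bigr]^{1/2}\le e^{\kappa z_1}\Bigl[\int f^2e^{-2(z-z_1)(\sqrt{\kappa^2+k^2}-\kappa)}d\nu_{z_1}\Bigr]^{1/2}+C\sqrt{\zeta(z_1)} .
\label{transfer}
\end{equation}
The choice $f=1$ shows that the upper limit of $e^{2\kappa z}\rho(z)$ is finite and does not exceed the lower limit. This defines $\Gamma$.

Now let $f$ increase to the indicator function of $k\ne0$. The left side becomes $e^{\kappa z}(\rho-\rho_c)^{1/2}$. The first term on the right vanishes as $z\to\infty$, by dominated convergence. Sending $z_1\to\infty$ afterward proves Eq.~(\ref{main}). In particular, $\Gamma>0$ implies $\rho_c>0$ at large heights.

For the converse, suppose $\rho_c(z_0)>0$.

\emph{Removing a condensate atom costs no energy.} Let $j(z)\ge0$ be smooth, with unit integral and support within $\ell$ of $z_0$. Let $a_k$ annihilate the orbital $u_k=L^{-1}e^{ik\cdot r}j(z)$. Since $K\ge0$ and $K\Omega=0$, the standard double commutator bound gives
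\begin{align*}
\langle a_k^\dagger Ka_k\rangle&\le\langle[a_k,[K,a_k^\dagger]]\rangle\\
&\le\langle u_k,(-\Delta+U-\mu)u_k\rangle+2\int|u_k|^2\,(|v_L|*\rho_L)\le C_\ell
\end{align*}
for $|k|\le1$. Here the exchange term was bounded by the direct term with the Schwarz inequality, and Eq.~(\ref{dens}) was used.

Let $P_q$ project onto $|p|<q\le1$, and put $\Phi_j=\int j\Phi\,dz$. Counting wave vectors gives
\[
\langle\Phi_j,KP_q\Phi_j\rangle=L^{-2}\sum_{|k|<q}\langle a_k^\dagger Ka_k\rangle\le C_\ell\,(q+1/L)^2 .
\]
Equation~(\ref{trace}) gives $\|\Phi_j-\Phi(z_0)\|\le C\sqrt\ell$. Hence, for any $\delta>0$,
\[
\|\mathbf 1(K>\delta)P_q\Phi(z_0)\|\le C\sqrt\ell+\sqrt{C_\ell/\delta}\;(q+1/L).
\]
This vanishes when $L\to\infty$, $q\to0$ and $\ell\to0$, in that order. On the other hand, $\liminf_L\|P_q\Phi(z_0)\|^2\ge\rho_c(z_0)$ for every $q$.

Define the freely propagated amplitude $\Xi(z)=e^{-(z-z_0)G}\Phi(z_0)$. Keep only its components with $K\le\delta$ and $|p|<q$, on which $G\le\sqrt{\kappa^2+\delta+q^2}$. Taking the above limits and then $\delta\to0$, we obtain for every $z>z_0$
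\begin{equation}
\liminf_{L\to\infty}e^{\kappa z}\|\Xi(z)\|\ge b_0\equiv e^{\kappa z_0}\sqrt{\rho_c(z_0)}>0 .
\label{free}
\end{equation}

\emph{The interaction cannot cancel this amplitude.} Here we use the positivity of the ground state. Let all $N$ atoms follow Brownian paths with generator $\Delta$, until the time $t_0$ at which the tagged atom first reaches height $z_0$. Give each path the nonnegative weight
\[
\mathcal W=e^{-\int_0^{t_0}(\kappa^2+K_{\rm pot})\,dt}\;\Phi(\text{end point}),
\]
where $K_{\rm pot}$ is the non-kinetic part of $K$. The Feynman-Kac formula \cite{simon} gives
\[
\Xi=\mathbb E[\mathcal W],\qquad\Phi\ge\mathbb E\bigl[\mathcal We^{-\int_0^{t_0}V_+dt}\bigr].
\]
The equality follows from $\mathbb E\,e^{-t_0G^2}=e^{-(z-z_0)G}$. The inequality follows from optional stopping, Fatou's lemma and $V\le V_+$. By the Markov property,
\[
\Theta(z)\equiv\mathbb E\Bigl[\mathcal W\int_0^{t_0}V_+dt\Bigr]=\int_{z_0}^\infty\cG(z,t)V_+(t)\Xi(t)\,dt,
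\]
with $z_1=z_0$ in $\cG$.

Weight the starting configuration by $\Xi(z)\ge0$ and apply Jensen's inequality. This gives
\[
\langle\Xi,\Phi\rangle\ge\|\Xi\|^2\exp\bigl[-\langle\Xi,\Theta\rangle/\|\Xi\|^2\bigr],
\]
and therefore
\begin{equation}
\|\Phi(z)\|\ge\|\Xi(z)\|\exp\bigl[-\|\Theta(z)\|/\|\Xi(z)\|\bigr].
\label{jensen}
\end{equation}
By Eq.~(\ref{trace}),
\[
\int_{z_0}^\infty e^{2\kappa t}\langle\Xi,(A+w)\Xi\rangle\,dt\le e^{2\kappa z_0}\Bigl\langle\Phi(z_0),\Bigl[\frac{G+\kappa}2+\int_{z_0}^\infty w\Bigr]\Phi(z_0)\Bigr\rangle\le C .
\]
Equation~(\ref{green}) then gives $e^{\kappa z}\|\Theta(z)\|\le C_0$, with $C_0$ independent of $z$ and $L$. Inserting this and Eq.~(\ref{free}) into Eq.~(\ref{jensen}) yields
\[
e^{\kappa z}\sqrt{\rho(z)}\ge b_0e^{-C_0/b_0}\qquad(z>z_0).
\]
Thus $\Gamma>0$, and Eq.~(\ref{main}) gives $n_0\to1$.
\end{proof}

The decay law $\rho\sim e^{-2\kappa z}$ was proposed by Saam and by Regge \cite{saam}, and Griffin and Stringari suggested that it is a consequence of condensation \cite{griffin}. The theorem makes the two equivalent. Off-diagonal long-range order in the film can therefore be decided from its density profile and chemical potential alone.

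\section{The Ripplon Depletion}

The theorem gives no rate. To find one, we assume that linear quantum hydrodynamics describes the long-wavelength modes. We also assume that the second term of Eq.~(\ref{duhamel}) changes only the overall amplitude at leading order. Lemma 3 is not sharp enough to prove this, so the formulas of this section are not claimed as theorems. We restore ordinary units, with $\kappa=\sqrt{2m|\mu|}/\hbar$.

A surface displacement $h(r)$ shifts the exponential tail, so just above the film $a\propto e^{\kappa h+i\theta}$. The phase $\theta$ is conjugate to $n_bh$, where $n_b$ is the liquid density. Let $\sigma$ be the surface tension and $F_s$ the substrate force on a surface atom. A mode of energy $\epsilon_k$ has the zero-point amplitudes
\[
h_k^2=\frac{\epsilon_k}{2(n_bF_s+\sigma k^2)},\qquad\theta_k=\frac1{2n_bh_k}.
\]
Removing an atom creates this mode with relative amplitude $\kappa h_k-\theta_k$. Expanding $G$ about $\kappa$ shows that Eq.~(\ref{duhamel}) damps it, relative to the condensate, by $e^{-\tau\epsilon_k}$ with $\tau=mz/\hbar^2\kappa$. The recoil energy is negligible at small $k$. Hence
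\begin{equation}
1-n_0(z)\simeq\int\frac{d^2k}{(2\pi)^2}\,(\kappa h_k-\theta_k)^2e^{-2\tau\epsilon_k}.
\label{hydro}
\end{equation}

At the largest heights the relevant modes are third sound, with $\epsilon_k=\hbar c_3k$. The phase term dominates and has the Gavoret-Nozi\`eres form \cite{gavoret}, $\theta_k^2=mc_3/2\hbar n_sk$, where $n_s$ is the superfluid density per unit area. The velocity cancels in the integral:
\begin{equation}
1-n_0(z)\simeq\frac{\kappa}{8\pi n_sz}.
\label{thin}
\end{equation}

A very thick film has an intermediate range of heights governed by capillary waves. There $\epsilon_k\propto k^{3/2}$ and $h_k^2=\epsilon_k/2\sigma k^2$. The displacement term dominates, and $dk/k=\frac23\,d\epsilon/\epsilon$ gives
\begin{equation}
1-n_0(z)\simeq\frac{\hbar^2\kappa^3}{12\pi m\sigma z}\approx\frac{1.5~\text{\AA}}{z},
\label{thick}
\end{equation}
for $\kappa=1.09$~\AA$^{-1}$ and $\sigma=0.274$~K\,\AA$^{-2}$. The cross term in Eq.~(\ref{hydro}) is a negative correction of relative order $z^{-1/3}$. It is large at the heights simulated so far, so Eq.~(\ref{thick}) should not be fitted to those data. In both regimes the depletion falls as $1/|\ln\rho|$. This is far slower than the depletion linear in $\rho$ given by the empirical formula of Ref.~\cite{lewart}.

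At $T>0$ the removed atom can also absorb a thermal ripplon. That process adds $(\kappa h_k+\theta_k)^2e^{+2\tau\epsilon_k}/(e^{\epsilon_k/k_BT}-1)$ for each mode, and it grows with height. It offers a thermal explanation for the downturn seen at 0.77~K, which we have not tested quantitatively.

In summary, the condensate fraction above an infinite, Bose condensed film obeying Eq.~(\ref{hyp}) tends to exactly one in the ground state. This proves the Griffin-Stringari conjecture for such films. Zero-point ripplons cannot hold the fraction below one, so a decrease of the kind reported in Refs.~\cite{galli,draeger} cannot persist to low density at $T=0$, although a dip at intermediate heights is not excluded. We have not proved that a dense liquid has a condensate in the first place. Our constants are also not uniform as $\mu\to\mu_*$, so the exactly saturated surface remains open.

\begin{thebibliography}{99}
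\bibitem{lewart} D. S. Lewart, V. R. Pandharipande, and S. C. Pieper, Phys. Rev. B \textbf{37}, 4950 (1988).
\bibitem{griffin} A. Griffin and S. Stringari, Phys. Rev. Lett. \textbf{76}, 259 (1996).
\bibitem{galli} D. E. Galli and L. Reatto, J. Low Temp. Phys. \textbf{113}, 223 (1998); J. Phys.: Condens. Matter \textbf{12}, 6009 (2000).
\bibitem{draeger} E. W. Draeger and D. M. Ceperley, Phys. Rev. Lett. \textbf{89}, 015301 (2002).
\bibitem{marin} J. M. Mar\'in, J. Boronat, and J. Casulleras, Phys. Rev. B \textbf{71}, 144518 (2005).
\bibitem{katriel} J. Katriel and E. R. Davidson, Proc. Natl. Acad. Sci. USA \textbf{77}, 4403 (1980); E. H. Lieb and B. Simon, Adv. Appl. Math. \textbf{1}, 324 (1980).
\bibitem{timofeyuk} N. K. Timofeyuk, arXiv:2605.12315.
\bibitem{aziz} R. A. Aziz, A. R. Janzen, and M. R. Moldover, Phys. Rev. Lett. \textbf{74}, 1586 (1995).
\bibitem{ruelle} D. Ruelle, Commun. Math. Phys. \textbf{18}, 127 (1970).
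\bibitem{clusters} V. R. Pandharipande \emph{et al.}, Phys. Rev. Lett. \textbf{50}, 1676 (1983); S. A. Chin and E. Krotscheck, Phys. Rev. B \textbf{45}, 852 (1992).
\bibitem{cycon} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, 1987).
\bibitem{almbladh} C.-O. Almbladh and U. von Barth, Phys. Rev. B \textbf{31}, 3231 (1985).
\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{simon} B. Simon, \emph{Functional Integration and Quantum Physics} (Academic Press, 1979).
\bibitem{saam} W. F. Saam, Phys. Rev. A \textbf{4}, 1278 (1971); T. Regge, J. Low Temp. Phys. \textbf{9}, 123 (1972).
\bibitem{gavoret} J. Gavoret and P. Nozi\`eres, Ann. Phys. (N.Y.) \textbf{28}, 349 (1964).
\end{thebibliography}

\end{document}
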